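\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\E}{{\rm Eq}}
\newcommand{\p}{{\rm pref}}

\begin{document}

\title{Equality sets of injective ternary morphisms\\ need not be regular}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct two injective morphisms on three letters whose equality set is not regular, and not even context-free. If injectivity is dropped, one fixed ternary equality set generates all recursively enumerable languages. Neither is possible on two letters.

On the positive side, every language over $n$ letters has a test set of at most $\binom n2 n^{2d}+n$ words for morphisms of deciphering delay $d$. For prefix morphisms, $\binom{n+1}2$ words suffice.
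\end{abstract}

\section{Introduction}

The equality set $\E(g,h)$ of morphisms $g,h:A^*\to\Sigma^*$ consists of the words $w$ with $g(w)=h(w)$; see \cite[Section 5]{HK} for a survey. Over two letters these sets are very restricted. Work begun in \cite{CuKa} and \cite{EKR} led to the following result of Holub \cite{Holub}.

\begin{thm}\label{binary}
The equality set of two injective binary morphisms is generated by at most two words. Every binary language has a test set of at most two words.
\end{thm}

This paper asks how much of Theorem \ref{binary} survives over larger alphabets.

The weakest form of its first claim is regularity. The equality set is regular when both morphisms have bounded deciphering delay in the same direction \cite{ChK}, although not effectively so \cite{KS1}. Karhum\"aki showed that injectivity alone is not enough on five letters \cite{K84}. Three letters look more promising, because every three-element code has bounded delay in at least one direction \cite{K85}. To our knowledge, the question of regularity has remained open for three and four letters. We answer it in the negative.

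\begin{thm}\label{main}
The morphisms $g,h:\{a,b,c\}^*\to\{0,1\}^*$ given by
\begin{align*}
g(a)&=1, & g(b)&=1010101, & g(c)&=0101,\\
h(a)&=10101, & h(b)&=101, & h(c)&=1010
\end{align*}
are injective, and $\E(g,h)$ is not context-free. Consequently, the equality sets of injective morphisms on $n$ letters are all regular if and only if $n\leq 2$.
\end{thm}

Without injectivity, the same idea goes much further. It is classical that every recursively enumerable language is the image, under a rational transduction, of the twin-shuffle language, which is an equality set on four letters \cite{ER}. We determine the smallest alphabet with this property.

\begin{thm}\label{universal}
Let $g,h:\{a,b,c\}^*\to\{0,1\}^*$ be given by
\begin{align*}
g(a)&=1, & g(b)&=1011, & g(c)&=011,\\
h(a)&=1110, & h(b)&=1, & h(c)&=110.
\end{align*}
Every recursively enumerable language is the image of $\E(g,h)$ under a rational transduction. No binary equality set has this property.
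\end{thm}

The second claim of Theorem \ref{binary} concerns test sets. Every language has a finite test set \cite{AL}, and a central problem of the area is whether its size can be bounded in terms of the alphabet alone. The equivalent problem for independent systems of word equations is solved only up to three unknowns \cite{NS}; see also \cite{KS2,Hamai}. For morphisms of a given deciphering delay, finite test sets were first obtained by Choffrut and Karhum\"aki \cite{ChK}. We give an explicit bound on their size that does not depend on the language.

We work with a somewhat larger class, the morphisms of \emph{depth} $p$ (Definition \ref{depth}). Morphisms of delay $d$ have depth $d+1$. Prefix morphisms and injective binary morphisms have depth one.

\begin{thm}\label{positive}
Let $|A|=n\geq2$, let $p\geq 1$, and put $\tau=\binom n2 n^{2p-2}$.
\begin{itemize}
\item[\rm(A)] If $g$ and $h$ have depth $p$, then $\E(g,h)$ is regular, and it generates a subgroup of rank at most $\tau+1$ in the free group on $A$.
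\item[\rm(B)] Every language $L\subseteq A^*$ has a subset $T$ of at most $\tau+n$ words such that any two morphisms of depth $p$ agreeing on $T$ agree on $L$.
\item[\rm(C)] Every intersection of equality sets of morphisms of depth $p$ is the intersection of at most $\tau+n$ of them.
\end{itemize}
\end{thm}

For $n=2$ and $p=1$ this gives rank two and three-element test sets, the numbers found in \cite{EKR}. Part (A) follows the critical overflow method of \cite{EKR} and \cite{ChK}. The new ingredient behind (B) and (C) is Lemma \ref{rigid}.

\medskip
\noindent{\it Remark.} Theorem \ref{positive} falls short of the general test set problem, which we do not settle. We have not been able to remove the dependence on $p$, even for injective morphisms. Theorem \ref{main} shows that this cannot be done by counting critical overflows: an injective pair can have infinitely many of them already on three letters.

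\section{Preliminaries}

The empty word is $\varepsilon$. We write $|w|$ for the length of $w$, and $|w|_x$ for the number of occurrences of the letter $x$ in it. The \emph{Parikh vector} of $w\in A^*$ is $(|w|_x)_{x\in A}\in\mathbb Q^A$. The set of all prefixes of words of a language $M$ is $\p(M)$. The longest common prefix of two finite or infinite words $u$ and $v$ is $u\wedge v$, and $w^\omega$ stands for $www\cdots$.

Given morphisms $g$ and $h$, the \emph{overflow} of a word $u$ is the element
\[
o(u)=h(u)^{-1}g(u)
\]
of the free group on $\Sigma$. We have $uv\in\E(g,h)$ if and only if $o(u)=h(v)g(v)^{-1}$. This proves the following fact.

\begin{lem}\label{paste}
If $o(u)=o(u')$ and $u'v\in\E(g,h)$, then $uv\in\E(g,h)$.
\end{lem}

A nonerasing morphism $g$ has \emph{deciphering delay} $d$ if, for all letters $x,y$ and all words $s\in A^d$, $t\in A^*$, the word $g(xs)$ can be a prefix of $g(yt)$ only when $x=y$. The \emph{prefix} morphisms are those of delay zero.

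\begin{defn}\label{depth}
A nonerasing morphism $g$ has \emph{depth} $p$ if, for any two words $s,t\in A^p$ with different first letters, there is a finite word $z_g(s,t)$ such that
\[
g(s\mathbf x)\wedge g(t\mathbf y)=z_g(s,t)
\]
for all infinite words $\mathbf x$ and $\mathbf y$.
\end{defn}

If $g$ has delay $d$ and $s,t\in A^{d+1}$ start with different letters, then neither of $g(s)$, $g(t)$ is a prefix of the other. Hence $g$ has depth $d+1$, with $z_g(s,t)=g(s)\wedge g(t)$. An injective morphism on $\{a,b\}$ has depth one, with $z_g(a,b)=g(ab)\wedge g(ba)$; see \cite[Section 2]{Holub}.

A \emph{rational transduction} is a relation computed by a nondeterministic finite transducer. We use three classical facts.
\begin{itemize}
\item The Parikh vectors of a context-free language form a finite union of linear sets $v_0+\mathbb Nv_1+\dots+\mathbb Nv_r$, with $v_i\in\mathbb N^A$ \cite{Parikh}.
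\item Rational transductions preserve context-freeness \cite{Berstel}.
\item Every recursively enumerable language is accepted by a nondeterministic automaton with a one-way input and two counters \cite{Minsky,HU}.
\end{itemize}

In the next two sections, we write a word over $\{a,b,c\}$ in the unique form
\begin{equation}\label{form}
w=c^{k_0}x_1c^{k_1}x_2c^{k_2}\cdots x_mc^{k_m},\qquad x_i\in\{a,b\},\quad m,k_i\geq0.
\end{equation}

\section{Injective morphisms: one counter}

In this section $g$ and $h$ are the morphisms of Theorem \ref{main}. Put
\[
R(j)=1(01)^j=(10)^j1,\qquad j\geq0.
\]
Then
\begin{align*}
g(ac^k)&=R(2k), & g(bc^k)&=R(2k+3),\\
h(c^ka)&=R(2k+2), & h(c^kb)&=R(2k+1).
\end{align*}
Thus $g$ joins each $x_i$ to the power of $c$ on its right, and $h$ joins it to the power on its left. Equality of the images will therefore relate consecutive exponents. In both cases the parity of $j$ records the letter $x_i$, which will give injectivity.

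For the word \eqref{form} we obtain
\begin{align}
g(w)&=(01)^{2k_0}R(r_1)\cdots R(r_m),\label{gw}\\
h(w)&=R(r'_1)\cdots R(r'_m)(10)^{2k_m},\label{hw}
\end{align}
where
\begin{equation}\label{rr}
(r_i,r'_i)=
\begin{cases}
(2k_i,\ 2k_{i-1}+2) & \text{if } x_i=a,\\
(2k_i+3,\ 2k_{i-1}+1) & \text{if } x_i=b.
\end{cases}
\end{equation}
None of the displayed factors in \eqref{gw} and \eqref{hw} contains $11$, whereas $11$ occurs across every boundary between two nonempty factors. So both factorizations are recovered by cutting the image in the middle of each occurrence of $11$.

\begin{lem}\label{injective}
The morphisms $g$ and $h$ are injective.
\end{lem}
\begin{proof}
Both morphisms are nonerasing, so let $w$ be nonempty. Cut $g(w)$ as described. The first piece starts with $0$ exactly when $k_0>0$. Hence $g(w)$ determines $k_0$, $m$ and $r_1,\dots,r_m$. By \eqref{rr}, the parity of $r_i$ determines $x_i$, and then $r_i$ determines $k_i$.

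Likewise, the last piece of $h(w)$ ends with $0$ exactly when $k_m>0$. Hence $h(w)$ determines $k_m$, $m$ and $r'_1,\dots,r'_m$. Each $r'_i$ determines $x_i$ and $k_{i-1}$.
\end{proof}

\begin{lem}\label{dyck}
The word \eqref{form} belongs to $\E(g,h)$ if and only if $k_0=k_m=0$ and, for $i=1,\dots,m$,
\[
k_i=\begin{cases} k_{i-1}+1 & \text{if } x_i=a,\\ k_{i-1}-1 & \text{if } x_i=b.\end{cases}
\]
\end{lem}
\begin{proof}
The $h$-image of every letter starts with $1$, while $g(c)$ starts with $0$. The $g$-image of every letter ends with $1$, while $h(c)$ ends with $0$. So $k_0=k_m=0$ is necessary. Under this condition, \eqref{gw} and \eqref{hw} are equal if and only if $r_i=r'_i$ for all $i$. By \eqref{rr}, this is the stated recurrence.
\end{proof}

\begin{example}
The shortest nonempty equality word is $acb$, with
\[
1\cdot0101\cdot1010101=10101\cdot1010\cdot101.
\]
The word $u=ac\,ac^2\cdots ac^k$, $k\geq1$, has overflow $(10)^{-2k}$, and both $ua$ and $ub$ are prefixes of equality words. So infinitely many overflows are \emph{critical}, that is, admit two different continuations.
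\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
Injectivity is Lemma \ref{injective}. Let $w\in\E(g,h)$ and $|w|_a=q$. By Lemma \ref{dyck}, we have $m=2q$ and $k_i\leq\min(i,2q-i)$. Therefore $|w|_c\leq q^2$. Equality holds for the equality word with $x_1\cdots x_m=a^qb^q$.

Suppose that $\E(g,h)$ is context-free, and write its Parikh image as a finite union of linear sets. There are only finitely many equality words for each $q$, so every nonzero period of these sets has a positive $a$-coordinate. It follows that $|w|_c\leq C(|w|_a+1)$ on $\E(g,h)$, for some constant $C$. This contradicts the previous paragraph.

For $n>3$, map each additional letter to two different new symbols under $g$ and $h$. The morphisms remain injective and the equality set does not change. For $n=2$ regularity follows from Theorem \ref{binary}, and the case $n=1$ is trivial.
\end{proof}

\section{Arbitrary morphisms: two counters}

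Let now $g$ and $h$ be the morphisms of Theorem \ref{universal}. We call the factors $x_ic^{k_i}$ of \eqref{form} \emph{steps}. We think of the step $ac^k$ as leading from $k$ to $k+1$, and of the step $bc^k$ as leading from $k+1$ to $k$. A \emph{closed walk} is a possibly empty sequence of steps which starts at $0$, ends at $0$, and in which each step starts where the previous one ends.

\begin{lem}\label{two}
The word \eqref{form} belongs to $\E(g,h)$ if and only if $k_0=0$, the steps with odd index form a closed walk, and the steps with even index form a closed walk.
\end{lem}
\begin{proof}
Put $z=1$ and $y=011$. Then $\{y,z\}$ is a prefix code, and
\[
g(a)=z,\qquad g(b)=zy,\qquad g(c)=y.
\]
Define a morphism $f$ by
\[
f(a)=zy,\qquad f(b)=z,\qquad f(c)=y.
\]
The identity $h(w)zz=zzf(w)$ holds for each letter, hence for all words. So $w\in\E(g,h)$ if and only if $g(w)zz=zzf(w)$.

Let the $i$th step of $w$ lead from $s_i$ to $t_i$. Then
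\[
g(w)=y^{k_0}zy^{s_1}\cdots zy^{s_m},\qquad f(w)=y^{k_0}zy^{t_1}\cdots zy^{t_m}.
\]
Since $\{y,z\}$ is a code, the equality $g(w)zz=zzf(w)$ is equivalent to
\[
(k_0,s_1,\dots,s_m,0,0)=(0,0,k_0,t_1,\dots,t_m).
\]
This says that $k_0=0$ and $(s_1,\dots,s_m,0,0)=(0,0,t_1,\dots,t_m)$, which is the condition of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Let $K$ be recursively enumerable, and take a two-counter automaton accepting it. We may assume that both counters are zero at the start and at acceptance. We may also assume that each transition reads a letter or $\varepsilon$, and applies to each counter one of the four instructions below. A test for being nonzero is a decrement followed by an increment. To each instruction we assign a pair of regular languages:
\[
\begin{array}{ll@{\qquad}ll}
\text{increment:} & (ac^*,\,ac^*), & \text{do nothing:} & (ac^*,\,bc^*),\\
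\text{decrement:} & (bc^*,\,bc^*), & \text{verify zero:} & (a,\,b).
\end{array}
\]
The pair describes two consecutive steps of a walk. Such steps can lead from $2j$ to $j'$ if and only if the instruction is applicable to the value $j$ and changes it to $j'/2$.

Consider a transition which reads $e$, and whose two instructions have pairs $(B_1,B_1')$ and $(B_2,B_2')$. Replace it by a finite transducer which reads any word of $B_1B_2B_1'B_2'$ and writes $e$. Doing this for all transitions, with the same initial and final states, defines a rational transduction $\theta$.

Suppose that $\theta$ maps $w\in\E(g,h)$ to $v$. Each transition on the corresponding path reads exactly four whole steps of $w$, two of odd and two of even index. By Lemma \ref{two} and induction along the path, all instructions are applicable, and after each transition the two walks are at twice the values of the two counters. Both walks end at zero. So the path is an accepting computation, and $v\in K$.

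Conversely, an accepting computation on $v$ determines two closed walks in the same way. Their interleaving belongs to $\E(g,h)$ by Lemma \ref{two}, and $\theta$ maps it to $v$. Hence $\theta(\E(g,h))=K$.

Finally, by \cite{EKR}, a binary equality set is either regular, or consists of $\varepsilon$ and all words with a fixed ratio $|w|_a:|w|_b$. In both cases it is context-free, and so are all its images under rational transductions.
\end{proof}

\section{Critical overflows}

From now on $n$, $p$ and $\tau$ are as in Theorem \ref{positive}.

\begin{defn}
A \emph{type} is an unordered pair $\{s,t\}$ of words of length $p$ with different first letters. Let $M$ be a submonoid of $A^*$. A word $u$ is a \emph{fork} of $M$ of type $\{s,t\}$ if $us,ut\in\p(M)$.
\end{defn}

There are exactly $\tau$ types. A word may be a fork of several types. Each of them determines its overflow.

\begin{lem}\label{critical}
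Let $g$ and $h$ have depth $p$, and let $M\subseteq\E(g,h)$ be a submonoid. If $u$ is a fork of $M$ of type $\{s,t\}$, then
\[
g(u)\,z_g(s,t)=h(u)\,z_h(s,t).
\]
In particular, forks of $M$ of the same type have the same overflow.
\end{lem}
\begin{proof}
Choose $v,w\in M$ with prefixes $us$ and $ut$ respectively. The left side is $g(v^\omega)\wedge g(w^\omega)$, and the right side is $h(v^\omega)\wedge h(w^\omega)$. They are equal since $g(v)=h(v)$ and $g(w)=h(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}\,(A)]
Let $M=\E(g,h)$; we may assume $M\neq\{\varepsilon\}$. Consider the automaton whose states are the overflows $o(u)$, $u\in\p(M)$. It has an edge labelled $x$ from $o(u)$ to $o(ux)=h(x)^{-1}o(u)g(x)$ whenever $ux\in\p(M)$. By Lemma \ref{paste}, the last condition depends only on $o(u)$ and $x$. With $o(\varepsilon)$ as its initial and only final state, the automaton is deterministic and strongly connected, and it accepts $M$.

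A state with $r\geq2$ outgoing edges is the overflow of a fork of at least $r-1$ types. By Lemma \ref{critical}, different states have no type in common. Denoting by $r_q\geq1$ the out-degree of the state $q$, we get
\begin{equation}\label{excess}
\sum_q(r_q-1)\leq\tau.
\end{equation}

Call a state special if it is initial or has $r_q\geq2$. There are finitely many special states. Each edge leaving one of them continues uniquely until the next special state, which it reaches after finitely many steps by strong connectivity. These paths cover all states. Hence the automaton is finite and $M$ is regular.

By \eqref{excess}, the fundamental group of the underlying graph has rank at most $\tau+1$. As the graph is strongly connected, this group is generated by the directed closed paths at $o(\varepsilon)$. Reading labels maps it onto the subgroup generated by $M$.
\end{proof}

\section{Test set}

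Call a set $M\subseteq A^*$ \emph{closed} if it is an intersection of sets $\E(g,h)$ with $g$ and $h$ of depth $p$. The empty intersection is $A^*$. Closed sets are submonoids. Let $F(M)$ be the set of types of forks of $M$, and let $V(M)\subseteq\mathbb Q^A$ be the linear span of the Parikh vectors of the words of $M$. Both are monotone in $M$. The following lemma says that together they detect every proper inclusion.

\begin{lem}\label{rigid}
Let $M\subseteq M'$ be closed sets with $F(M)=F(M')$ and $V(M)=V(M')$. Then $M=M'$.
\end{lem}
\begin{proof}
If $M=\{\varepsilon\}$, then $V(M')=0$ and $M'=\{\varepsilon\}$. Assume therefore that $M\neq\{\varepsilon\}$. Let $g$ and $h$ be any morphisms of depth $p$ which agree on $M$. Since $M$ is closed, it suffices to show that they agree on $M'$.

Put $\delta(w)=|g(w)|-|h(w)|$. This is a linear function of the Parikh vector, and it vanishes on $M$. Hence
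\begin{equation}\label{length}
\delta(w)=0\qquad\text{for all } w\in M'.
\end{equation}
Put $N=M'\cap\E(g,h)$, so that $M\subseteq N\subseteq M'$. It is enough to prove that $\p(M')\subseteq\p(N)$. Indeed, for each $w\in M'$ one of the words $g(w)$, $h(w)$ is then a prefix of the other, and they are equal by \eqref{length}.

Suppose the contrary, and let $ux$, with $x\in A$, be a shortest word in $\p(M')\setminus\p(N)$. Then $u\in\p(N)$. Since $N$ is a nontrivial monoid, some $w\in N$ has a prefix $us$ with $|s|=p$. The word $s$ does not start with $x$. Similarly, there is a word $t$ of length $p$ starting with $x$ such that $ut\in\p(M')$. Thus $u$ is a fork of $M'$ of type $\{s,t\}$.

By assumption, $M$ has a fork $u_0$ of the same type. Choose $v$ with $u_0tv\in M$. We show that $utv\in N$, which contradicts $ux\notin\p(N)$.

\smallskip
\noindent{\bf 1.} Let $g'$ and $h'$ be any morphisms of depth $p$ which agree on $M'$. Both $u$ and $u_0$ are forks of $M'$ of type $\{s,t\}$. By Lemma \ref{critical}, they have the same overflow with respect to $g'$ and $h'$. Lemma \ref{paste} gives $utv\in\E(g',h')$. Since $M'$ is closed, we have $utv\in M'$.

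\smallskip
\noindent{\bf 2.} We can now apply \eqref{length} to both $utv$ and $u_0tv$, which gives $\delta(u)=\delta(u_0)$. Lemma \ref{critical}, applied to $M$, $g$ and $h$, gives
\[
g(u_0)\,z_g(s,t)=h(u_0)\,z_h(s,t).
\]
Therefore the words $g(u)z_g(s,t)$ and $h(u)z_h(s,t)$ have the same length. Since $w$ starts with $us$, both are prefixes of $g(w^\omega)=h(w^\omega)$. So they are equal, and $u$ and $u_0$ have the same overflow with respect to $g$ and $h$ as well. By Lemma \ref{paste}, we have $utv\in\E(g,h)$.

\smallskip
Hence $utv\in N$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}\,(B) and (C)]
The integer $|F(M)|+\dim V(M)$ lies between $0$ and $\tau+n$. By Lemma \ref{rigid}, it strictly increases along every proper inclusion of closed sets. So a chain of closed sets contains at most $\tau+n$ proper inclusions.

For $T\subseteq A^*$, let $\overline T$ be the smallest closed set containing $T$. Two morphisms of depth $p$ which agree on $T$ agree on $\overline T$. Start with $T=\emptyset$, and add to $T$ a word of $L\setminus\overline T$ as long as there is one. Each addition strictly enlarges $\overline T$, so the process stops with $|T|\leq\tau+n$ and $L\subseteq\overline T$. This proves (B).

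For (C), start with $A^*$, and intersect it successively with members of the given family as long as some member makes it smaller. This process also stops after at most $\tau+n$ steps, and the resulting set is the intersection of the whole family.
\end{proof}

\end{document}
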